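\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OT}{\mathcal{O}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\tla}{\tilde{\lambda}}
\newcommand{\Ga}{\Gamma}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\End}{\mathrm{End}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[An integral Larsen-Rowell isomorphism]
{An integral version of an isomorphism of Larsen and Rowell}
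\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any commutative ring, the BMW algebras $\CC_m(q^3,q)$ map onto the
symmetric squares of the Temperley-Lieb algebras for all $m$ if and only if
the quantum integer $[4]$ is invertible. The kernel is then generated by three
elements on five strands. This is the case $N=4$ of a theorem which decides,
for all $N\ge3$ and all $m$, when $\CC_m(q^{N-1},q)$ maps onto the centralizer
algebra of quantum $O(N)$, and which presents the centralizer algebra whenever
it does. For $N=4$ we also find the dimension of the image for every field and
every $q$.
\end{abstract}
\maketitle

\section{Introduction}

M.~Larsen and E.~Rowell \cite{LR} traced an identity of Lickorish \cite{Li}
between the Kauffman and Jones polynomials to an isomorphism of complex algebras
\begin{equation}\label{LRiso}
\overline{\CC}_m(q^3,q)\cong\s^2\overline{T}_m.
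\end{equation}
Here $\CC_m$ is a Birman-Murakami-Wenzl algebra, $T_m$ is a Temperley-Lieb
algebra, $q^2$ has order $\ell$ with $6\le\ell\le\infty$, and a bar denotes the
quotient by the annihilator of the Markov trace. The isomorphism comes from a
homomorphism $\Phi_m\colon\CC_m(q^3,q)\to\s^2T_m$ which makes sense over any
commutative ring. We study $\Phi_m$ itself, with no quotient taken. For
$m\ge4$ it is surjective if and only if $(1+q^2)(1+q^4)$ is a unit. In that
case $\Phi_4$ is bijective, and for $m\ge5$
\begin{equation}\label{newiso}
\CC_m(q^3,q)/(F_{5,0},F_{4,1},F_{3,2})\cong\s^2T_m,
\end{equation}
where the $F_{a,b}$ are elements on five strands (Theorem~\ref{four}). Thus
(\ref{LRiso}) is the semisimple part of an isomorphism which also accounts for
the radical, and which holds in every characteristic.

The algebra $\s^2T_m$ is the centralizer of quantum $O(4)$ on tensor space, and
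our main result, Theorem~\ref{main}, treats quantum $O(N)$ for every $N\ge3$.
(For odd $N$ the ground ring is assumed to contain $q^{1/2}$ and $(1+q)^{-1}$,
so that the vector representation is defined and self-dual.) We prove that
$\CC_m(q^{N-1},q)$ maps onto the centralizer algebra if and only if
\begin{equation}\label{criterion}
\prod_{N/2<k\le\min(m,N)}(1+q^{2k-N})
\end{equation}
is a unit. The map is then bijective for $m\le N$, and for $m>N$ its kernel is
generated by elements $F_{a,b}$ with $a+b=N+1$. In particular, quantum
Brauer-Schur-Weyl duality over $\C$ fails at a finite, non-empty set of roots
of unity and holds at all the others. The final section deals with the two
excluded cases $q^2=-1$ and $q^4=-1$ for $N=4$.

For generic $q$, the centralizer algebras and the kernel are described by Wenzl
\cite{We} and Lehrer-Zhang \cite{LZ}; see also the web presentation of
Bodish-Wu \cite{BoW}. At $q=1$ the product (\ref{criterion}) is a power of $2$.
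There surjectivity in characteristic other than $2$ is due to De~Concini-Procesi
\cite{DP} (see also Doty-Hu \cite{DH}), and its failure in characteristic $2$
to Domokos-Frenkel \cite{DF}. For arbitrary $q$, Hu \cite{Hu} proved that
surjectivity always holds for the symplectic groups. For the orthogonal groups
the best result for arbitrary $q$ known to us is that of Rui-Song \cite{RS},
which covers $m<\lfloor N/2\rfloor$. Bowman, Enyang and Goodman \cite{BEG}
described the kernel integrally at $q=1$, and noted that the quantum orthogonal
case lacked $q$-analogues of their diagrammatic minors. The $F_{a,b}$ play this
role.

Our proof attaches an element of the BMW algebra to each oscillating tableau
and computes a determinant. These elements follow the pattern of Elias's light
ladders \cite{El} and of the Murphy bases of Enyang-Goodman \cite{EG}. The way
we modify them along a forbidden tableau comes from \cite{BEG}, and the device
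of increasing $N$ without changing the BMW parameters appears in \cite{RS,AST}.
The factors of (\ref{criterion}) arise in Lemma~\ref{column}.

\section{Combinatorial Notation}

Fix $N\ge3$, and put $n=\lfloor N/2\rfloor$ and $i'=N+1-i$. Let
$\epsilon_1,\dots,\epsilon_n$ be the standard orthonormal basis of $\Z^n$, and
extend the notation to $1\le i\le N$ by $\epsilon_{i'}=-\epsilon_i$. Thus
$\epsilon_{n+1}=0$ when $N$ is odd. Put $\varpi_j=\epsilon_1+\dots+\epsilon_j$.
A weight $\nu\in\Z^n$ is \emph{dominant} if $\nu_1\ge\dots\ge\nu_n\ge0$ for
$N$ odd, or $\nu_1\ge\dots\ge\nu_{n-1}\ge|\nu_n|$ for $N$ even.

The weight of a word $i_1\cdots i_m$ in the letters $1,\dots,N$ is
$\sum_s\epsilon_{i_s}$. A word is \emph{dominant} if all its initial segments
have dominant weight and, for odd $N$, every initial segment ending in $n+1$
has a weight with positive last coordinate.

A Young diagram $\la$ has rows $\la_k$, columns $\tla_j$ and size $|\la|$. We
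write $\mu\lra\la$ if the two diagrams differ by one box. Let $\OT(m,\la)$ be
the set of \emph{oscillating tableaux}
$$o\colon\ \emptyset=\la^{(0)}\lra\la^{(1)}\lra\dots\lra\la^{(m)}=\la.$$
The set $\OT(2m,\emptyset)$ has $(2m-1)!!$ elements. Of these, $m!$ have
$|\la^{(m)}|=m$, and $c_mc_{m+2}-c_{m+1}^2$ use only diagrams with at most two
rows, where $c_m$ is the $m$th Catalan number (see \cite{CDDSY}).

Let $\Ga_N=\{\la:\tla_1+\tla_2\le N\}$, and let $\OT_N(m,\la)$ consist of the
tableaux which stay in $\Ga_N$. For $\la\in\Ga_N$, let $\la^*$ be the diagram
obtained on replacing $\tla_1$ by $N-\tla_1$, and put
$\bar\la=\sum_k\la_k\epsilon_k$. This dominant weight lists the rows of
whichever of $\la,\la^*$ has at most $n$ rows.

The \emph{letter} of a step from $\mu$ to $\la$ in $\Ga_N$ is $k$ if the step
adds a box to row $k$, and $k'$ if it removes a box from row $k$. A step with
letter $i$ satisfies $\bar\la=\bar\mu+\epsilon_i$. The letters of a tableau $o$
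form a word $w(o)$.

\begin{lemma}\label{letters}
Distinct steps in $\Ga_N$ ending at $\la$ have distinct letters, except when
$N=2n$, $\tla_1=n$, and the steps start at $\mu$ and $\mu^*$ with
$\tilde\mu_1=n-1$. Then both letters are $n$.
\end{lemma}

\begin{proof}
Steps with the same letter start at diagrams with the same weight, hence at a
pair $\mu\subset\mu^*$. Both are adjacent to $\la$, so their first columns
differ by $2$.
\end{proof}

Let $v_1,\dots,v_N$ be a basis of $\C^N$ with $(v_i,v_j)=1$ for $j=i'$ and $0$
otherwise, so that $v_i$ has weight $\epsilon_i$. Let $\sigma\in O(N)$ be $-1$
if $N$ is odd, and the reflection exchanging $v_n$ and $v_{n+1}$ if $N$ is even.
A highest weight vector $u$ has \emph{type} $\la\in\Ga_N$ if it has weight
$\bar\la$ and
\begin{equation}\label{type}
\sigma u=\begin{cases}
(-1)^{|\la|}u&\text{if $N$ is odd,}\\
u&\text{if $N$ is even and $\tla_1<n$,}\\
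-u&\text{if $N$ is even and $\tla_1>n$.}
\end{cases}
\end{equation}
There is no condition on $\sigma u$ when $N=2\tla_1$. We use the following
classical facts (see \cite{GW,We}).

\begin{prop}\label{classical}
\begin{enumerate}
\item[(a)] The multiplicity in $(\C^N)^{\ot m}$ of the $\mathfrak{so}_N$-module
of highest weight $\nu$ is the number of dominant words of length $m$ and
weight $\nu$.
\item[(b)] The irreducible $O(N)$-modules are indexed by the types
$\la\in\Ga_N$. The space of highest weight vectors of type $\la$ in
$(\C^N)^{\ot m}$ has dimension $|\OT_N(m,\la)|$.
\item[(c)] If $|\la|=m$, this space is the Specht module of shape $\la$ for the
symmetric group $S_m$.
\end{enumerate}
\end{prop}

\section{BMW Algebras}

\subsection{Definitions and Antisymmetrizers}
Let $\A=\Z[q^{\pm1}]$ if $N$ is even and $\A=\Z[q^{\pm1/2},(1+q)^{-1}]$ if $N$
is odd. Let $\F$ be its field of fractions, and let $R$ denote a commutative
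$\A$-algebra. We write $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, and use $\doteq$
for equality up to a unit. Put
$$\delta_k=\begin{cases}1+q^{2k-N}&\text{if $N/2<k\le N$,}\\
1&\text{otherwise,}\end{cases}
\qquad \Delta_m=\delta_1\cdots\delta_m,\qquad \A_m=\A[\Delta_m^{-1}].$$

Let $r=q^{N-1}$. Write $G$ for the crossing of two strands, $\cup$ and $\cap$
for the cup and cap, and $E=\cup\cap$. Let $\K(a,b)$ be the $R$-module spanned
by unoriented framed tangles from $a$ points to $b$ points, modulo the local
relations
$$G-G^{-1}=(q-q^{-1})(1-E),\qquad G\,\cup=r^{-1}\cup,\qquad
\cap\,\cup=[N-1]+1.$$
Juxtaposition is written $\ot$, and $1_a$ is the identity on $a$ points. The
\emph{BMW algebra} is $\CC_m=\CC_m(r,q)=\K(m,m)$, with its usual generators
$G_i,E_i$. It is free of rank $(2m-1)!!$, and when $q-q^{-1}$ is invertible it
has the presentation used in \cite{LR}; see \cite{MW}. We regard $\CC_k$ as
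acting on the first $k$ strands of $\CC_m$. The ideal $J_m$ generated by the
$E_i$ is spanned by the tangles which factor through $m-2$ points, and
$\CC_m/J_m$ is the Hecke algebra, which is free of rank $m!$.

Bending the lower ends up on the right identifies $\CC_m$ with $\K(0,2m)$. For
$e\ge1$ and $z\in\CC_e$ we have
\begin{equation}\label{retract}
z=(1_{e-1}\ot\cap\ot1)(z\ot1_2)(1_e\ot\cup).
\end{equation}
In particular the object $e$ is a retract of $e+2$.

For $w\in S_k$ let $G_w$ be the positive permutation braid, and put
$$y_k=\sum_{w\in S_k}(-q)^{-\ell(w)}G_w,\qquad
b_k=\sum_{j=0}^{k-1}(-q)^{-j}G_{k-j}\cdots G_{k-1}.$$
The two coset decompositions of $S_k$ relative to $S_{k-1}$ give
\begin{equation}\label{coset}
y_k=b_ky_{k-1}\in y_{k-1}\CC_k.
\end{equation}
For a Young diagram $\la$ we put $y_\la=y_{\tla_1}\ot y_{\tla_2}\ot\cdots$.

\begin{prop}[Heckenberger-Sch\"uler {\cite[\S4]{HS}}]\label{HSprop}
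Over $\F$, define $A_0=1$ and $A_k=q^{k-1}[k]^{-1}\,\hat b_kA_{k-1}$, where
$$\hat b_k=b_k-\frac{q-q^{-1}}{1+q^{3-2k}r}
\sum_{i=1}^{k-1}q^{2i-2k+1}\,b_iE_iE_{i+1}\cdots E_{k-1}.$$
Then $A_k$ is an idempotent, $G_iA_k=A_kG_i=-q^{-1}A_k$, and
$E_iA_k=A_kE_i=0$ for $i<k$.
\end{prop}

These identities are proved in \cite{HS} for generic $r$. They specialize to
$r=q^{N-1}$ because no denominator vanishes. At $q=1$ the element $A_k$ is
regular and becomes the usual antisymmetrizer.

\subsection{Elements Attached to Tableaux}
Choose elements $a_k\in b_k+J_k$. The \emph{standard choice} is $a_k=\hat b_k$
for $N/2+1<k\le N$, and $a_k=b_k$ otherwise. With this choice $a_k$ is defined
over $\A_{k-1}$.

A step from $\mu$ to $\la$ changes one column. Divide $|\la|$ strands into
consecutive blocks of sizes $\tla_1,\tla_2,\dots$, and let $\beta_\la$ be the
positive braid which carries the block of the changing column to the right-hand
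end. Define $\beta_\mu$ in the same way. We put
$$t_{\mu\la}=(\beta_\mu^{-1}\ot1)(1\ot t)\beta_\la\in\K(|\la|,|\mu|+1),$$
where $t$ acts on the last block and
$$t=\begin{cases}1_k&\text{if the step adds a box to row $k$,}\\
(a_k\ot1)(1_{k-1}\ot\cup)&\text{if it removes a box from row $k$.}\end{cases}$$
For $o\in\OT(m,\la)$, write $t_s=t_{\la^{(s-1)}\la^{(s)}}$ and define
$$L_o=(t_1\ot1_{m-1})(t_2\ot1_{m-2})\cdots t_m\in\K(|\la|,m).$$
If $a_k=b_k$ for all $k$, then (\ref{coset}) and the naturality of the braiding
provide elements $t'_{\mu\la}\in\K(|\la|,|\mu|+1)$ with
\begin{equation}\label{pass}
t_{\mu\la}\,y_\la=(y_\mu\ot1)\,t'_{\mu\la}.
\end{equation}

\section{Quantum Orthogonal Groups}

\subsection{Definitions}
Let $U$ be Lusztig's $\A$-form of $U_q(\mathfrak{so}_N)$ \cite{Lu}. It is
generated by the $K_\alpha^{\pm1}$ and the divided powers $X_\alpha^{(s)}$ and
$Y_\alpha^{(s)}$ of the raising and lowering operators, for $\alpha$ a simple
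root. On vectors of weight $\nu$, $K_\alpha$ acts by $q^{(\alpha,\nu)}$. On a
tensor product, $X_\alpha$ acts by $X_\alpha\ot K_\alpha+1\ot X_\alpha$ and
$Y_\alpha$ by $Y_\alpha\ot1+K_\alpha^{-1}\ot Y_\alpha$.

Let $V=\bigoplus_i\A v_i$ be the vector representation, and define $\sigma$ on
it as before. Tangles act on the tensor powers of $V$ by maps commuting with
$U$ and $\sigma$. We call this functor $\Phi$, and often omit it from the
notation. Explicit formulas are given in \cite[\S2]{RS}, with the tensor factors
in the opposite order. We need the following standard properties.
\begin{enumerate}
\item[(V1)] $X_\alpha v_i$ and $Y_\alpha v_i$ are unit multiples of the basis
vectors of weights $\epsilon_i+\alpha$ and $\epsilon_i-\alpha$, or zero if there
is no such vector. For even $N$, conjugation by $\sigma$ exchanges the
generators for the roots $\epsilon_{n-1}\pm\epsilon_n$ and fixes the others.
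\item[(V2)] If $j\ne i'$, then $G(v_i\ot v_j)$ is $v_j\ot v_i$, or
$qv_i\ot v_i$, or $v_j\ot v_i+(q-q^{-1})v_i\ot v_j$, according as $i<j$, $i=j$
or $i>j$.
\item[(V3)] Put $\rho_i=-\rho_{i'}=N/2-i$ for $i\le n$, and $\rho_{n+1}=0$. Then
$\cup=\sum_iq^{\rho_i}v_i\ot v_{i'}$, and $\cap(v_i\ot v_j)$ is $q^{\rho_i}$ for
$j=i'$ and $0$ otherwise.
\item[(V4)] If $u$ and $u'$ are highest weight vectors, the crossing of two
blocks of strands takes $u\ot u'$ to a power of $q$ times $u'\ot u$.
\end{enumerate}

The \emph{centralizer algebra} $\E_m(R)$ consists of the weight-preserving
endomorphisms of $V^{\ot m}\ot R$ which commute with $U$ and $\sigma$. The
functor $\Phi$ gives a homomorphism $\Phi_m\colon\CC_m\to\E_m(R)$.

\subsection{Highest Weight Vectors}
Let $H_\nu(m)$ be the module of vectors of weight $\nu$ in $V^{\ot m}$ which are
killed by all $X_\alpha^{(s)}$ with $s\ge1$. Define $H_\nu(m;R)$ likewise over
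$R$. Write $v_w$ for the basis tensor indexed by a word $w$. Let $j\prec i$ mean
$j<i$, except that $n$ and $n+1$ are incomparable when $N$ is even.

\begin{lemma}\label{hw}
For each dominant word $w$ of length $m$ and weight $\nu$ there is a unique
$h_w\in H_\nu(m)$ in which $v_w$ has coefficient $1$ and no other dominant word
occurs. The $h_w$ form a basis of $H_\nu(m;R)$ for every $R$. If $wi$ is
dominant, then
\begin{equation}\label{htri}
h_{wi}\in h_w\ot v_i+\sum_{j\prec i}V^{\ot m}\ot v_j.
\end{equation}
\end{lemma}

\begin{proof}
First let $R$ be a field and $0\ne u\in H_\nu(m;R)$. Then $\nu$ is dominant.
Indeed, put $a=\langle\nu,\alpha^\vee\rangle$. We have
$X_\alpha^{(s)}Y_\alpha^{(s)}u=\qbin{a}{s}_\alpha u$, and this vanishes for large
$s$. If $a<0$, however, the series $\sum_s\qbin{a}{s}_\alpha z^s$ is the inverse
of a non-constant polynomial, and so has infinitely many non-zero terms.

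Write $u=\sum_ju_j\ot v_j$, and let $i$ be $\prec$-maximal with $u_i\ne0$. The
$v_i$-component of $X_\alpha^{(s)}u$ is a unit times $X_\alpha^{(s)}u_i$, so
$u_i\in H_{\nu-\epsilon_i}(m-1;R)$. If $N$ is odd and $i=n+1$, then $\nu_n>0$.
Otherwise $Y_{\epsilon_n}u$ would be a highest weight vector of non-dominant
weight, hence zero, whereas its $v_{n+2}$-component is a unit times $u_{n+1}$.
By induction on $m$, it follows that a dominant word ending in $i$ occurs in $u$.

Now split the $\nu$-weight space of $V^{\ot m}$ as $D\oplus D'$, where $D$ is
spanned by the dominant words and $D'$ by the others. Let $\Theta$ be the map
from $D\oplus D'$ to a finite sum of copies of $V^{\ot m}$ whose components are
the $X_\alpha^{(s)}$. We have shown that $\Theta|_{D'}$ is injective over every
residue field of $\A$, so it is split injective. Over $\F$ the multiplicities
are the classical ones, so $\dim\ker\Theta=\operatorname{rank}D$ by
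Proposition~\ref{classical}(a). Hence $\Theta(D)\subset\F\,\Theta(D')$, and
therefore $\Theta(D)\subset\Theta(D')$. This proves the first two assertions.

Finally, apply the second paragraph to $u=h_{wi}$. Since $wi$ is the only
dominant word in $u$, the only maximal index is $i$, and $u_i$ has the defining
property of $h_w$.
\end{proof}

For even $N$, uniqueness gives $\sigma h_w=h_{\sigma w}$, where $\sigma$
exchanges the letters $n$ and $n+1$. Let $M_\la(m)\subset H_{\bar\la}(m)$ be the
submodule defined by (\ref{type}). It has a basis of vectors $h_w$ or
$h_w\pm h_{\sigma w}$, and at $q=1$ it specializes to the space in
Proposition~\ref{classical}(b). Thus
\begin{equation}\label{rank}
\operatorname{rank}M_\la(m)=|\OT_N(m,\la)|,\qquad
\E_m(\F)=\prod_{\la\in\Ga_N}\End(M_\la(m)\ot\F).
\end{equation}
The $h_w$ of weight $0$ are $U$-invariant, since they are so over $\F$. The
fixed vectors of a permutation module over any ring are spanned by the orbit
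sums. Bending strands therefore identifies
\begin{equation}\label{basechange}
\E_m(R)=M_\emptyset(2m)\ot_\A R.
\end{equation}
Under this identification $\Phi_m$ becomes the map
$\Phi\colon\K(0,2m)\to M_\emptyset(2m)\ot R$.

For $0\le k\le N$ put $d_k=h_{12\cdots k}$, except that
$d_k=(1-\sigma)h_{12\cdots k}$ when $N$ is even and $k>n$. This vector generates
$M_{[1^k]}(k)$, which has rank one. By (\ref{htri}),
\begin{equation}\label{dtri}
d_k=d_{k-1}\ot v_k+\cdots.
\end{equation}
Here and below, dots after $u\ot v_i$ stand for terms $u_j\ot v_j$ with $j<i$.

Let $\Lambda^k=A_k(V^{\ot k}\ot\F)$. Since $A_k$ is an idempotent which is
regular at $q=1$, this module has the character of the classical exterior power
and contains $d_k$. Its weights have coordinates in $\{0,\pm1\}$, at most
$\min(k,N-k)$ of them non-zero, and its weight space of weight $\varpi_k$ is
$\F d_k$. For $\la\in\Ga_N$ we put
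$$d_\la=d_{\tla_1}\ot d_{\tla_2}\ot\cdots\in M_\la(|\la|).$$

\subsection{A Determinant}

\begin{lemma}\label{column}
Let $1\le k\le N$, make the standard choice of $a_k$, and work over $\A_{k-1}$.
Then $a_k(d_{k-1}\ot v_i)=0$ for $i<k$. The vector $z=a_k(d_{k-1}\ot v_k)$
satisfies
$$z\doteq\delta_kd_k\quad\text{if $2k\ne N+2$},\qquad
(1-\sigma)z\doteq\delta_kd_k\quad\text{if $2k=N+2$}.$$
\end{lemma}

\begin{proof}
The tensors containing no pair of factors $v_i,v_{i'}$ span a submodule on which
$\CC_k$ acts through the Hecke algebra. On it, $y_k$ is a non-zero multiple of
$A_k$, and it kills every tensor with a repeated factor. If $2k\le N+1$, then
$y_kv_{1\cdots k}$ lies in $\Lambda^k$ and contains $v_{1\cdots k}$ with
coefficient $1$ by (V2), so it equals $d_k$. Hence for $k\le n+1$,
\begin{equation}\label{hecke}
b_k(d_{k-1}\ot v_i)=y_k(v_{1\cdots(k-1)}\ot v_i)=
\begin{cases}0&\text{if $i<k$,}\\ d_k&\text{if $i=k$ and $2k\le N+1$.}\end{cases}
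\end{equation}
This settles the case $2k\le N+1$, where $\delta_k$ is a unit of $\A$.

Suppose that $2k\ge N+2$, and put $j=k'\le n$. Then $d_{k-1}$ has weight
$\varpi_j$. For $i<k$ the weight $\varpi_j+\epsilon_i$ has at least $j>N-k$
non-zero coordinates, so $A_k(d_{k-1}\ot v_i)=0$. Also
$A_k(d_{k-1}\ot v_k)=\kappa d_k$ for some $\kappa\in\F$. We find $\kappa$ by
taking a trace.

Let $\xi$ be the linear form on $\Lambda^{k-1}$ which sends $d_{k-1}$ to $1$ and
kills the other weight spaces. Since $\Lambda^k\subset\Lambda^{k-1}\ot V$, the
formula
$$\phi(v)=(\xi\ot1)A_k(d_{k-1}\ot v)$$
defines a diagonal endomorphism of $V\ot\F$. It kills $v_i$ for $i<k$, and
$\phi(v_k)=\kappa v_k$ by (\ref{dtri}). Let $\alpha=\epsilon_s-\epsilon_{s+1}$
with $s<j$. Then $\varpi_j-\alpha$ is not a weight of $\Lambda^{k-1}$, so
$\xi X_\alpha=0$, and $\phi$ commutes with $X_\alpha$. By (V1) it follows that
$\phi(v_i)=\kappa v_i$ for all $i\ge k$.

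Let $D_k=\sum q^{2\rho_{i_1}+\dots+2\rho_{i_k}}$, summed over $i_1<\dots<i_k$, be
the quantum dimension of $\Lambda^k$. The numbers $q^{2\rho_i}$ are
$q^{N-2},q^{N-4},\dots,q^{2-N}$ together with an extra $1$, so
$$D_k=\qbin{N-1}{k}+\qbin{N-1}{k-1}
=\qbin{N}{k}\,\frac{q^{N-k}(1+q^{2k-N})}{1+q^N}.$$
Closing the last strand of $A_k$ gives an element of
$\CC_{k-1}A_{k-1}=\F A_{k-1}$. Closing the remaining strands shows that this
element is $(D_k/D_{k-1})A_{k-1}$. Apply it to $d_{k-1}$ and then apply $\xi$.
By (V3) we obtain
$$\kappa\,q^{j+1-N}[j]=\kappa\sum_{i\ge k}q^{2\rho_i}=\frac{D_k}{D_{k-1}}
=\frac{[j]}{q[k]}\cdot\frac{1+q^{2k-N}}{1+q^{2k-2-N}}.$$
Equivalently,
\begin{equation}\label{kappa}
q^{1-k}[k]\,A_k(d_{k-1}\ot v_k)=\frac{1+q^{N-2k}}{1+q^{N+2-2k}}\,d_k.
\end{equation}

If $2k>N+2$, then $a_k=\hat b_k$ acts on $\Lambda^{k-1}\ot V$ as $q^{1-k}[k]A_k$.
The denominator in (\ref{kappa}) is a unit of $\A_{k-1}$, and we are done.

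If $2k=N+2$, then $a_k=b_k$, and the vanishing for $i<k$ is (\ref{hecke}). The
highest weight vector $(b_k\ot1)(d_{k-1}\ot\cup)$ is therefore
$z\ot v_n+\cdots$, so $z$ is a highest weight vector. Hence $(1-\sigma)z$ lies
in $M_{[1^k]}(k)$ and is fixed by $A_k$. Since $A_kb_k=q^{1-k}[k]A_k$ and
$\sigma d_k=-d_k$, equation (\ref{kappa}) gives
$$(1-\sigma)z=(1-\sigma)A_kz=(1-\sigma)\frac{1+q^{-2}}{2}\,d_k
=(1+q^{-2})d_k.\qedhere$$
\end{proof}

Consider a step from $\mu$ to $\la$ in $\Ga_N$ with letter $i$. Put
$\delta_{\mu\la}=\delta_k$ if it removes a box from row $k$, and
$\delta_{\mu\la}=1$ if it adds a box. By (V3), (V4), (\ref{dtri}) and
Lemma~\ref{column}, the standard choice gives
\begin{equation}\label{step}
t_{\mu\la}d_\la=u\ot v_i+\cdots,\qquad u\doteq\delta_{\mu\la}d_\mu.
\end{equation}
The one exception occurs when $N=2n$ and the step removes a box from row $n+1$.
The other columns are then shorter than $n$, so their vectors are fixed by
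$\sigma$, and the second equation becomes
\begin{equation}\label{stepx}
(1-\sigma)u\doteq\delta_{\mu\la}d_\mu.
\end{equation}

We order the words of a given length lexicographically, reading from the right.

\begin{lemma}\label{leading}
Over any $R$, and for any choice of the $a_k$, let $o\in\OT(m,\la)$ use only
diagrams with at most $n$ rows. Then $L_od_\la$ is a unit times $v_{w(o)}$ plus
a combination of smaller words. Distinct tableaux of this kind have distinct
words.
\end{lemma}

\begin{proof}
For $i\le k\le n$ the ideal $J_k$ kills $d_{k-1}\ot v_i$, so (\ref{hecke}) holds
with $a_k$ in place of $b_k$. Thus (\ref{step}) holds at each step with
$\delta_{\mu\la}=1$, and the first assertion follows by induction. The weights
of the initial segments of $w(o)$ are the diagrams of $o$.
\end{proof}

Let $\delta(o)$ be the product of the $\delta_{\mu\la}$ over the steps of $o$.

\begin{prop}\label{det}
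Let $m\ge1$ and $\B=\A_{\min(m,N)-1}$, and make the standard choice of the
$a_k$. Suppose that $\la\in\Ga_N$ and $s+|\la|\le2m$. With respect to a basis of
$M_\la(s)\ot\B$, the vectors $L_od_\la$ with $o\in\OT_N(s,\la)$ have determinant
$\prod_o\delta(o)$, up to a unit of $\B$.
\end{prop}

\begin{proof}
All diagrams in these tableaux have at most $\min(m,N)$ rows, so the $L_o$ are
defined over $\B$. We extend scalars to $\B$ and use induction on $s$, the case
$s=0$ being trivial.

Filter $M_\la(s)$ by the submodules of vectors of the form $u\ot v_i+\cdots$.
The $i$th quotient is the module $Q_i\subset H_{\bar\la-\epsilon_i}(s-1)$ of all
$u$ which arise in this way. Suppose that $i$ is the letter of a step from
$\mu\in\Ga_N$ to $\la$. If $w$ is dominant of weight $\bar\mu$, then $wi$ is
dominant. So $h_w\mapsto h_{wi}$ defines a map
$\eta_i\colon H_{\bar\mu}(s-1)\to H_{\bar\la}(s)$, and
$\eta_i(u)=u\ot v_i+\cdots$ by (\ref{htri}). For odd $N$ this shows that
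$Q_i=M_\mu(s-1)$. For even $N$ there are four cases.
\begin{enumerate}
\item If $\tla_1\ne n$ and $\tilde\mu_1\ne n$, then $\la$ and $\mu$ have the
same sign in (\ref{type}), and $i\notin\{n,n+1\}$. So $\sigma$ fixes $v_i$ and
commutes with $\eta_i$, and $Q_i=M_\mu(s-1)$.
\item If $\tla_1\ne n=\tilde\mu_1$, then $i=n+1$. By (\ref{htri}),
$(1\pm\sigma)\eta_i(u)=u\ot v_{n+1}+\cdots$. So
$Q_i=H_{\bar\mu}(s-1)=M_\mu(s-1)$.
\item If $\tla_1=n=\tilde\mu_1$, then (\ref{type}) imposes no condition, and
again $Q_i=M_\mu(s-1)$.
\item If $\tla_1=n\ne\tilde\mu_1$, we are in the exceptional case of
Lemma~\ref{letters}. Name the two diagrams so that $\tilde\mu_1=n-1$. Then
$Q_n=H_{\bar\mu}(s-1)$. Since $\sigma$ permutes a basis of this module, there is
an exact sequence
$$0\to M_\mu(s-1)\to Q_n\xrightarrow{1-\sigma}M_{\mu^*}(s-1)\to0.$$
\end{enumerate}
By (\ref{rank}) and Lemma~\ref{letters}, these $Q_i$ account for the whole rank
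of $M_\la(s)$. The remaining $Q_i$ are torsion-free, so they vanish.

After refining in case (4), we have a filtration of $M_\la(s)$ with one quotient
$M_\mu(s-1)$ for each $\mu\lra\la$ in $\Ga_N$. Suppose that $o$ extends
$o^-\in\OT_N(s-1,\mu)$, so that $L_o=(L_{o^-}\ot1)t_{\mu\la}$. By (\ref{step})
and (\ref{stepx}), $L_od_\la$ lies in the term of the filtration indexed by
$\mu$, and its image in $M_\mu(s-1)$ is a unit times
$\delta_{\mu\la}L_{o^-}d_\mu$. The matrix is therefore block triangular, and the
induction hypothesis applies to the diagonal blocks.
\end{proof}

\section{Symmetric Squares of Temperley-Lieb Algebras}

Take $N=4$. The Temperley-Lieb algebra $T_m$ over $R$ has generators
$u_1,\dots,u_{m-1}$ and relations
$$u_i^2=[2]u_i,\qquad u_iu_{i\pm1}u_i=u_i,\qquad
u_iu_j=u_ju_i\quad(|i-j|\ge2).$$
It is free of rank $c_m$. Put $g_i=q^{-1}u_i-1$. When $[2]$ is invertible, the
generators of \cite{LR} are $e_i=u_i/[2]$. To avoid confusion with juxtaposition,
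we write $T_m\bt T_m$ for the tensor square over $R$. The \emph{symmetric
square} $\s^2T_m$ is the subalgebra generated by the elements $a\bt a$. As $T_m$
is free, this is the algebra of all symmetric tensors. It is free of rank
$\binom{c_m+1}{2}$, and its formation commutes with change of ring.

\begin{prop}\label{square}
For $N=4$ and every $R$ there is an isomorphism $\E_m(R)\cong\s^2T_m$ under which
$\Phi_m(G_i)=q\,g_i\bt g_i$ and $\Phi_m(E_i)=u_i\bt u_i$. Thus $\Phi_m$ is the
homomorphism of \cite{LR}.
\end{prop}

\begin{proof}
By (\ref{basechange}) we may take $R=\A$. Since
$\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, we have $V=P\bt P$, where
$P$ is the $U_q(\mathfrak{sl}_2)$-module of rank two, and $\sigma$ exchanges the
factors. Let $u_i$ act on $P^{\ot m}$ as $[2]$ times the projection onto the
invariants in positions $i,i+1$. As is well known, this identifies $T_m\ot\F$
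with the centralizer of $U_q(\mathfrak{sl}_2)$. After bending, the planar
diagrams have distinct leading words with unit coefficients, so $T_m$ is a
direct summand of $\End_\A(P^{\ot m})$.

Hence $T_m\bt T_m$ is a direct summand of $\End_\A(V^{\ot m})$ which spans the
centralizer of $U$ over $\F$. It is therefore the centralizer over $\A$, and its
$\sigma$-invariants are $\s^2T_m$. On the summands of $V\ot V\ot\F$ of dimensions
$9,3,3,1$, both $G$ and $q\,g\bt g$ act by $q,-q^{-1},-q^{-1},q^{-3}$, and both
$E$ and $u\bt u$ act by $0,0,0,[2]^2$.
\end{proof}

\section{The Isomorphism}

Proposition~\ref{det} controls the image of $\Phi_m$. The next two lemmas
concern $\CC_m=\K(0,2m)$ itself, and both rest on the following observation.

Let $\Bbbk$ be a finite field of characteristic $p$ which is an $\A$-algebra.
Choose $N'\ge\max(N,2m)$ with $N'\equiv N$ modulo $2p(|\Bbbk|-1)$. Then
$q^{N'-1}=q^{N-1}$ and $[N'-1]=[N-1]$ in $\Bbbk$, so $N$ and $N'$ define the same
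category $\K$ over $\Bbbk$. Let $\Phi'$ be the functor belonging to $N'$. The
diagrams of any $o\in\OT(2m,\emptyset)$ have at most $m$ rows, so
Lemma~\ref{leading} applies to every $\Phi'(L_o)$. We can reduce to this
situation whenever $R$ is finitely generated over $\A$, because the residue
fields of $R$ at maximal ideals are then finite.

\begin{lemma}\label{basis}
Let $R$ be finitely generated over $\A$. For any choice of $a_1,\dots,a_m$, the
$L_o$ with $o\in\OT(2m,\emptyset)$ form a basis of $\CC_m$.
\end{lemma}

\begin{proof}
Their number is the rank of $\CC_m$. Over each finite residue field they are
linearly independent, since the $\Phi'(L_o)$ have distinct leading words.
\end{proof}

\begin{lemma}\label{straighten}
Let $R$ be finitely generated over $\A$, and take $a_k=b_k$ for all $k$. Let $S$
be a set of Young diagrams containing $\emptyset$, and let $I$ be a two-sided
ideal of $\CC_m$. Suppose that for each $\nu\notin S$ which is adjacent to a
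member of $S$ and has $|\nu|\le m$, there is an element
$z_\nu\in y_\nu+J_{|\nu|}$ with $z_\nu\ot1_{m-|\nu|}\in I$. Then $\CC_m/I$ is
spanned by the $L_o$ for which $o\in\OT(2m,\emptyset)$ stays in $S$.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may assume that $R$ is a finite field, and use $\Phi'$.
Let the \emph{norm} of a weight be the sum of the absolute values of its
coordinates. Say that $c\in\K(0,2m)$ is \emph{bounded by} $(n_0,\dots,n_{2m})$
if, for every word occurring in $\Phi'(c)$ and every $i$, the weight of the first
$i$ letters has norm at most $n_i$. Tangles preserve weights, so the $i$th
condition holds whenever $c=(f\ot1_{2m-i})g$ with $f$ a sum of tangles factoring
through $n_i$ points. In particular $L_o$ is bounded by $(|\la^{(i)}|)_i$.

Conversely, an element $c$ bounded by $(n_i)$ is a combination of those $L_o$
which satisfy $|\la^{(i)}|\le n_i$ for all $i$. To see this, expand $c$ by
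Lemma~\ref{basis} and take the term with the largest word $w(o)$. This word
occurs in $\Phi'(c)$, so $o$ satisfies the inequalities. Subtract the term and
repeat.

Now suppose that $o$ first leaves $S$ at $\nu=\la^{(s)}$. For
$z\in\CC_{|\nu|}$ put
$$L_o[z]=(t_1\ot1)\cdots(t_s\ot1)\,(z\ot1_{2m-s})\,(t'_{s+1}\ot1)\cdots t'_{2m}.$$
Starting from $y_\emptyset=1$ on the right and applying (\ref{pass}) repeatedly,
we find
$$L_o=L_o[y_\nu]=L_o[z_\nu]+L_o[y_\nu-z_\nu].$$

The first term has the form $(fz_\nu\ot1_{2m-s})g$ with $f\in\K(|\nu|,s)$.
Bending its last $m$ ends down gives an element of $\CC_m$ which factors through
$z_\nu\ot1_{|m-s|}$. The extra strands are the $m-s$ ends of $g$ which remain on
top if $s\le m$, and the $s-m$ bent ends of $f$ if $s>m$. Since
$|\nu|\le\min(s,2m-s)$, we have $|\nu|+|m-s|\le m$. By (\ref{retract}), the first
term lies in $I$.

The second term is bounded by the sequence $(|\la^{(i)}|)_i$ with its $s$th
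entry lowered by $2$. It is therefore a combination of basis elements with a
smaller value of $\sum_i|\la^{(i)}|$. Induction on this sum completes the proof.
\end{proof}

We next construct the generators of the kernel.

\begin{lemma}\label{minors}
Let $a+b=N+1$ with $a\ge b\ge0$. Over $\A_N$, the coset $y_a\ot y_b+J_{N+1}$
contains a unique element $F_{a,b}$ with $J_{N+1}F_{a,b}=0$. It satisfies
$\Phi(F_{a,b})=0$.
\end{lemma}

\begin{proof}
Put $m=N+1$, $J=J_m$ and $y=y_a\ot y_b$, and make the standard choice of the
$a_k$. The $L_o$ with $o\in\OT(2m,\emptyset)$ and $|\la^{(m)}|<m$ lie in $J$. By
Lemma~\ref{basis} and a count of ranks, they form a basis of $J$. Their diagrams
have at most $N$ boxes, and so belong to $\Ga_N$. By Proposition~\ref{det},
$\Phi$ therefore maps $J$ isomorphically onto a direct summand of $\E_m(\A_N)$,
of rank $\sum_{|\la|<m}|\OT_N(m,\la)|^2$.

If $|\la|=m$, then $M_\la(m-2)=0$, so $J$ kills $M_\la(m)$. Comparing ranks in
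(\ref{rank}), we see that $\Phi(J)$ is the annihilator in $\E_m(\A_N)$ of the
modules $M_\la(m)$ with $|\la|=m$. We also see that the algebra $J\ot\F$ has an
identity element.

Any $\la\in\Ga_N$ with $N+1$ boxes has at least three columns. Its Specht module
is killed by the antisymmetrizer of $S_a\times S_b$, so by
Proposition~\ref{classical}(c), $y$ acts as zero on $M_\la(m)$ at $q=1$. In the
Hecke algebra $y^2=cy$, where $c\in\A$ has the value $a!\,b!$ at $q=1$. Thus $y/c$
acts on $M_\la(m)\ot\F$ as an idempotent which is regular and zero at $q=1$. Such
an idempotent is zero.

It follows that $\Phi(y)=\Phi(j)$ for some $j\in J$. Put $F_{a,b}=y-j$. Then
$JF_{a,b}\subset J\cap\ker\Phi=0$. Uniqueness holds because $J\ot\F$ has an
identity element.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\ge3$ and $m\ge1$, and let $R$ be any commutative $\A$-algebra.
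\begin{enumerate}
\item[(a)] The homomorphism $\Phi_m\colon\CC_m(q^{N-1},q)\to\E_m(R)$ is
surjective if and only if $1+q^{2k-N}$ is a unit of $R$ for every $k$ with
$N/2<k\le\min(m,N)$.
\item[(b)] Suppose that this condition holds. If $m\le N$, then $\Phi_m$ is an
isomorphism. If $m>N$, its kernel is the two-sided ideal generated by the
$F_{a,b}$ with $a+b=N+1$ and $a\ge b\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition says that $R$ is an $\A_m$-algebra. Suppose first that it holds.
By Proposition~\ref{det} and (\ref{basechange}), the $\Phi(L_o)$ with
$o\in\OT_N(2m,\emptyset)$ form a basis of $\E_m(R)$, so $\Phi_m$ is surjective.
If $m\le N$, then $\OT_N(2m,\emptyset)=\OT(2m,\emptyset)$, so the two ranks agree
and $\Phi_m$ is bijective.

Let $m>N$, and let $I\subset\ker\Phi_m$ be the ideal generated by the $F_{a,b}$.
By base change we may take $R=\A_N$. A diagram $\nu\notin\Ga_N$ adjacent to
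$\Ga_N$ has $\tilde\nu_1+\tilde\nu_2=N+1$. So Lemma~\ref{straighten} applies with
$S=\Ga_N$ and
$$z_\nu=F_{\tilde\nu_1,\tilde\nu_2}\ot y_{\tilde\nu_3}\ot y_{\tilde\nu_4}\ot\cdots.$$
Thus $\CC_m/I$ is spanned by $|\OT_N(2m,\emptyset)|$ elements. It maps onto
$\E_m(R)$, which is free of that rank, so the map is an isomorphism.

Finally, suppose that $\Delta_m$ is not a unit. Choose a residue field $\Bbbk$
of $R$ in which it vanishes, and let $k$ be least with $\delta_k=0$ in $\Bbbk$.
Then $k\le\min(m,N)$, and $\Bbbk$ is an $\A_{k-1}$-algebra. Over $\A_{k-1}$, the
map $\Phi_k$ goes between free modules of equal rank. By Lemma~\ref{basis} and
Proposition~\ref{det}, its determinant is a unit times $\prod_o\delta(o)$. The
tableau passing through $[1^k]$ contributes a factor $\delta_k$, so $\Phi_k$ is
not surjective over $\Bbbk$. The object $2k$ is a retract of $2m$ by
(\ref{retract}), so $\Phi_m$ is not surjective over $\Bbbk$. By
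(\ref{basechange}), it is not surjective over $R$.
\end{proof}

For $N=4$ we have $\Delta_3\doteq[2]$ and $\Delta_4\doteq[4]$. Together with
Proposition~\ref{square}, this gives:

\begin{theorem}\label{four}
Let $q$ be a unit in a commutative ring $R$. The homomorphism
$\Phi_m\colon\CC_m(q^3,q)\to\s^2T_m$ is bijective for $m\le2$. For $m=3$ it is
surjective if and only if $[2]$ is a unit, and for $m\ge4$ if and only if $[4]$
is a unit. When it is surjective, it is an isomorphism for $m\le4$, and it
induces the isomorphism \textup{(\ref{newiso})} for $m\ge5$.
\end{theorem}

We recover (\ref{LRiso}), now also for $\ell=1,3,5$ and in odd characteristic.

\begin{cor}
Over a field of characteristic other than $2$ in which $[4]\ne0$, we have
$\overline{\CC}_m(q^3,q)\cong\s^2\overline{T}_m$.
\end{cor}

\begin{proof}
By Theorem~\ref{four}, $\CC_m$ maps onto $\s^2\overline{T}_m$. The square of the
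Markov trace of $T_m$ pulls back to the Markov trace of $\CC_m$, since both are
the normalized quantum trace on $V^{\ot m}$. Its trace form is non-degenerate on
$\overline{T}_m\bt\overline{T}_m$, where the symmetric and skew tensors are
orthogonal complements. So the form is non-degenerate on $\s^2\overline{T}_m$,
and the kernel of the surjection is the annihilator of the trace.
\end{proof}

\section{Images at the Exceptional Parameters}

In this section $N=4$. We determine the image of $\Phi_m$ over the fields in
which $[4]=0$. Put $B_i=q+q^{-1}E_i-G_i$, so that
$\Phi(B_i)=u_i\bt1+1\bt u_i$, and let
$$Z=B_1B_2B_1-B_1-E_1B_2-B_2E_1\in\CC_3.$$
Expanding the products gives
\begin{equation}\label{Zeq}
Z\in q^3y_3+J_3,\qquad \Phi(Z)=[2](u_1\bt u_2+u_2\bt u_1).
\end{equation}

\begin{theorem}\label{images}
Let $\Bbbk$ be any field, $q\in\Bbbk^\times$ and $m\ge1$. The image of
$\Phi_m\colon\CC_m(q^3,q)\to\s^2T_m$ has dimension
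$$\begin{cases}
\binom{c_m+1}{2}&\text{if $q^2\ne-1$ and $q^4\ne-1$,}\\[3pt]
c_mc_{m+2}-c_{m+1}^2&\text{if $q^2=-1$,}\\[3pt]
\binom{c_m+1}{2}-\binom{2^{m-1}+1}{2}+\frac12\binom{2m}{m}
&\text{if $q^4=-1$ and $q^2\ne-1$.}
\end{cases}$$
Let $m\ge3$. In the second case the kernel is generated by $Z$. In the third case
the image contains the kernel of $\s^2T_m\to\s^2(T_m/(f))$, where $f\in T_3$ is
the Jones-Wenzl idempotent.
\end{theorem}

\begin{proof}
Theorem~\ref{four} covers the first case, and all cases with $m\le2$. So let
$m\ge3$.

Suppose that $q^2=-1$. By (\ref{Zeq}), $Z$ lies in the kernel. Apply
Lemma~\ref{straighten} over $\A$, with $I=(Z)$ and with $S$ the set of diagrams
having at most two rows. It shows that $\CC_m/(Z)$ is spanned by the $L_o$ with
$o$ in $S$. Their images over $\Bbbk$ are linearly independent by
Lemma~\ref{leading}, and there are $c_mc_{m+2}-c_{m+1}^2$ of them.

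Suppose now that $q^4=-1$ and $q^2\ne-1$. Then $2\ne0$, $[2]^2=2$ and $[3]=1$ in
$\Bbbk$. Hence $\Bbbk$ is an algebra over $\B=\A[(2[2][3])^{-1}]$, over which
$A_3$ and $f$ are defined. Call a $U$-map between tensor powers of $V$
\emph{even} or \emph{odd} according as it commutes or anticommutes with $\sigma$,
and call it a \emph{tangle map} if it is in the image of $\Phi$. The odd
invariants in $V^{\ot4}$ are the multiples of $d_4$. The map
$\theta=f\bt1-1\bt f$ is odd, and $\theta^3=\theta$. We have
$A_3\theta=\theta A_3=0$, because over $\F$ the $U$-module $\Lambda^3\cong P\bt P$
does not occur in the image of $f\bt1$ or of $1\bt f$.

\emph{Step 1: $\theta\ot d_4\colon V^{\ot3}\to V^{\ot7}$ is a tangle map over
$\B$.} Let $t$ be the element attached to the step from $[1^4]$ to $[1^3]$, for
the standard choice. The image of $tA_3$ lies in $d_4\ot V$, and
$td_3\doteq\delta_4\,d_4\ot v_1$ by (\ref{step}). The image of $A_3$ is a
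$U$-stable lattice in $\Lambda^3\cong V\ot\F$ with highest weight space $\B d_3$,
so by (V1) it is generated by $d_3$. Hence $\delta_4^{-1}tA_3$ is an even $U$-map
defined over $\B$.

Use this map in place of $t$ in the vectors $\Phi(L_o)$, for
$o\in\OT_4(10,\emptyset)$. The proof of Proposition~\ref{det} uses only the
formulas for the leading terms and the fact that the steps are even $U$-maps. So
the modified vectors form a basis of $M_\emptyset(10)\ot\B$. A vector has been
modified only if $\la^{(4)}$ or $\la^{(6)}$ is $[1^4]$. In the first case it lies
in $d_4\ot V^{\ot6}$. In the second case the last four steps produce $d_4\ot u$
with $u$ an odd invariant, so the vector lies in $V^{\ot6}\ot d_4$.

In both cases the vector is killed by the tangle map
$\Pi=(1-A_3)\ot1_4\ot(1-A_3)$. Hence every even invariant fixed by $\Pi$ is a
tangle map. Rotation through a half turn fixes $A_3$, so the vector obtained by
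bending $\theta\ot d_4$ is fixed by $\Pi$.

\emph{Step 2: the image contains the kernel of $\s^2T_m\to\s^2(T_m/(f))$.} For
every $e$, the algebra $T_e\bt T_e$ over $\Bbbk$ is generated by the $\Phi(B_i)$
and the elements $u_i\bt1-1\bt u_i$. The latter are obtained by bending multiples
of $d_4$. So every map obtained by bending an element of $T_e\bt T_e$ is a
combination of tangle diagrams with boxes labelled $d_4$.

The identity of $P^{\ot3}$ factors through $u_1\in T_5$, and $f$ factors through
$f\ot1_2$. Hence $f\bt1$ factors through $(f\bt u_1)\ot1_2$ by maps of the kind
just described, and $f\bt u_1=\theta(1\bt u_1)$. The same reasoning applies to
$1\bt f$. Thus each element of the ideal of $T_m\bt T_m$ generated by $f\bt1$ and
$1\bt f$ is a combination of diagrams with one box $\theta$ and some number $j$
of boxes $d_4$.

The kernel in question is the even part of this ideal, so we need only consider
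odd $j$. By naturality of the braiding we may drag the boxes together to form
$\theta\ot d_4^{\ot j}=\theta^j\ot d_4^{\ot j}$. This is a composite of $j$ maps
of the form $\theta\ot d_4\ot1$, and so it is a tangle map by Step~1.

\emph{Step 3: the image in $\s^2(T_m/(f))$ has dimension
$\frac12\binom{2m}{m}$.} Put $\gamma_i=[2]u_i-1$. Over $\Bbbk$ we have
$$f=1-[2](u_1+u_2)+u_1u_2+u_2u_1=\tfrac12(\gamma_1\gamma_2+\gamma_2\gamma_1),$$
and the translates of $f$ are conjugate to it by braids. So in $T_m/(f)$ the
$\gamma_i$ are involutions, adjacent ones anticommute, and the others commute.
Conversely, these relations imply those of $T_m/(f)$.

Let $\mathsf X_i,\mathsf Y_i$ be the Pauli matrices acting on the $i$th factor of
$(\Bbbk^2)^{\ot m}$, with $q^2$ as the square root of $-1$. For odd $i$, send
$\gamma_i\bt1$ to $\mathsf X_i\mathsf X_{i+1}$ and $1\bt\gamma_i$ to
$\mathsf Y_i\mathsf Y_{i+1}$. For even $i$, make the opposite assignment. This
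defines a representation of $T_m/(f)\bt T_m/(f)$ in which the $4^{m-1}$ ordered
monomials are non-zero multiples of distinct tensor products of Pauli matrices.
So the representation is faithful, and $\dim T_m/(f)=2^{m-1}$.

The $\Phi(B_i)$ generate the image of $\CC_m$, since
$\Phi(B_i)^2=[2]\Phi(B_i)+2\Phi(E_i)$. We must therefore find the algebra
generated by the operators
$\tau_i=\frac12(\mathsf X_i\mathsf X_{i+1}+\mathsf Y_i\mathsf Y_{i+1})$. Index the
standard basis by binary words. Then $\tau_i$ exchanges the letters in positions
$i,i+1$ if they differ, and kills the word otherwise. So it preserves the number
of $1$'s and commutes with complementation $w\mapsto\bar w$. The operators with
these two properties have as a basis the sums of matrix units
$\mathsf e_{w',w}+\mathsf e_{\bar w',\bar w}$, where $w'$ is a rearrangement of
$w$. There are $\frac12\binom{2m}{m}$ such sums.

Each of these sums lies in our algebra. Indeed, a product of factors $\tau_i^2$
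and $1-\tau_i^2$ gives the projection onto the span of $w$ and $\bar w$, and
$1-\tau_i^2+\tau_i$ is the transposition of positions $i$ and $i+1$. This proves
Step~3. Steps 2 and 3 together give the third formula.
\end{proof}

For $m=4$ the three dimensions are $105$, $84$ and $104$. We end with an
observation on general $N$. The equation $1+q^{2k-N}=0$ says that
$r=q^{N-1}$ equals $-q^{2k-1}$, which is the BMW parameter of quantum
$\mathrm{Sp}(2k-2)$. So the duality fails exactly when the orthogonal parameter
coincides with that of $\mathrm{Sp}(2k-2)$ for some $k$ with
$N/2<k\le\min(m,N)$. For $N\ne4$ we have shown only that the image is a proper
subalgebra at these parameters, and we do not know its dimension.

\end{document}
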